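\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
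\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\title[Minimal rational tangents of symmetric varieties]{Smoothness and classification of the varieties of minimal rational tangents of symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any nonsingular equivariant compactification of a symmetric space $G/H$. We prove that its varieties of minimal rational tangents (VMRT) are nonsingular if $G$ is reductive, and also if $G/H$ is an arbitrary connected linear algebraic group. Consequently, the minimal rational curves are orbit-closures of 1-parameter subgroups unless the VMRT is linear. For reductive $G$ we determine all nonlinear VMRT. This extends a theorem of Hwang and Li on simple groups to all reductive symmetric spaces, including the spaces of simple type that they left open. It also answers their question of which adjoint orbits occur as VMRT.
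\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. For a vector space $V$, we write $\BP V$ for the space of lines in $V$, and $\widehat Z\subset V$ for the affine cone over a subvariety $Z\subset \BP V$. We call $Z$ {\em Gauss-nondegenerate} if its Gauss map is generically finite. We use the terminology of \cite{HL}.

\begin{definition}
A {\em symmetric space} $M=G/H$ is given by a connected linear algebraic group $G$, an involution $\sigma$ of $G$, and a subgroup $H$ of finite index in the fixed group of $\sigma$. We write $H^o$ for the identity component of $H$ and $\fg=\fh\oplus\fm$ for the eigenspace decomposition of $\sigma$. An {\em equivariant compactification} is a projective $G$-variety $X$ containing $M$ as an open orbit. Its base point is $o=[H]$, and $T_oX=\fm$.
\end{definition}

Any connected linear algebraic group $S$ is a symmetric space of $S\times S$. We call it a {\em group space}, and say that it is of type ({\bf G}) if $S$ is simple. A symmetric space is of type ({\bf S}) if $G$ is simple.

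From now on, $X$ is a nonsingular equivariant compactification of $G/H$ and $\sK$ is a family of minimal rational curves on $X$. Let $\sK_o$ be the normalized space of members of $\sK$ through $o$. The image of the tangent map $\tau:\sK_o\to\BP\fm$ is the variety of minimal rational tangents (VMRT) $\sC_o$. Its components are permuted transitively by $H$.

The VMRT is linear for toric varieties \cite{CFH}. Brion and Fu \cite{BF} determined it for wonderful group compactifications. Brion, Kim and Perrin \cite{BKP} determined it, and showed that $\tau$ is an embedding, when $G$ is reductive and $X$ admits an equivariant morphism to the wonderful compactification of the adjoint symmetric space. For the six non-homogeneous varieties of Picard number one, see \cite[Section 6]{Liu}. For arbitrary compactifications, Hwang and Li proved the following \cite[Theorems 1.4 and 1.5]{HL}.

\begin{theorem}[Hwang--Li]\label{t.HL}
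\begin{itemize}
\item[(i)] If $\sC_o$ is Gauss-nondegenerate, then the members of $\sK_o$ are geodesics, that is, closures of orbits $\exp(\C v)\cdot o$ with $v\in\fm$.
\item[(ii)] If $G/H$ is of type $({\bf G})$ and $X$ is not a projective space, then $\sC_o$ is Gauss-nondegenerate and is the closure of an adjoint orbit.
\end{itemize}
\end{theorem}

They expected an analog of (ii) in type ({\bf S}). They also asked which adjoint orbits occur, and in particular whether the singular 7-dimensional nilpotent orbit closure in $\BP\fg_2$ does. Our first result covers all reductive groups, and it gives smoothness in addition to Gauss-nondegeneracy.

\begin{theorem}\label{t.main1}
Assume that $G$ is reductive, or that $G/H$ is a group space. Then $\tau:\sK_o\to\BP\fm$ is an embedding. Moreover, either the components of $\sC_o$ are linear subspaces, or $\sC_o$ is Gauss-nondegenerate and all members of $\sK_o$ are geodesics.
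\end{theorem}

The first alternative is needed: a general line on the toric variety $\BP^2$ is not a geodesic. The group spaces in the theorem need not be reductive; for example, they include vector groups.

Our second result lists the nonlinear VMRT. The restricted root system and the other notions used here are recalled in Section \ref{ss.reductive}.

\begin{theorem}\label{t.main2}
Assume that $G$ is reductive, and let $Z$ be a nonlinear component of $\sC_o$. Then one of the following holds.
\begin{itemize}
\item[(A)] $Z$ is the closed $H^o$-orbit in the projectivization of an irreducible summand of $\fm$.
\item[(B)] A factor $\fg_i=\fh_i\oplus\fm_i$ of $\fg$ has restricted root system $A_r$, so that $\fm_i$ is the traceless part of a simple Jordan algebra $J$ of rank $r+1$, and $Z$ is the variety of rank one elements of $J$. It is embedded either by an isomorphism $J\cong\C v_0\oplus\fm_i$ sending the unit to a central element $v_0\in\fm$ of $\fg$, or, when $r\geq2$, by the projection $J\to\fm_i$ from the unit.
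\item[(C)] A $\sigma$-stable ideal $\fg'=\fh'\oplus\fm'$ of $\fg$ has restricted root system $B_r$ or $D_r$ with $r\geq 2$, and $Z\subset\BP\fm'$ is the closure of the orbit of the first fundamental coweight. These varieties are listed below. Each is the VMRT of the Hermitian symmetric space in the last column.
\end{itemize}
\[
\begin{array}{lll}
(\fg',\fh') & Z & \text{model}\\ \hline
(\fso_{a+1}\oplus\fso_{b+1},\ \fso_a\oplus\fso_b),\ a,b\geq2 & {\mathbb Q}^{a+b-2} & {\mathbb Q}^{a+b}\\
(\fso_{a+b},\ \fso_a\oplus\fso_b),\ a\geq3,\ b\geq2 & \BP^{a-1}\times\BP^{b-1} & \Gr(a,a+b)\\
(\fso_a\oplus\fso_a,\ \fso_a),\ a\geq5 & \Gr(2,a) & {\mathbb S}_a\\
(\fsp_8,\ \fsp_4\oplus\fsp_4) & {\mathbb S}_5 & E_6/P_1\\
(\fsl_8,\ \fsp_8) & E_6/P_1 & E_7/P_7
\end{array}
\]
Here ${\mathbb Q}^d$ is a quadric and ${\mathbb S}_a$ is the spinor variety of $\fso_{2a}$. Conversely, each variety in {\rm (A)}, {\rm (B)} or {\rm (C)} occurs for some $G/H$ with the given Lie algebras and some $X$.
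\end{theorem}

In particular, for reductive $G$, every component of $\sC_o$ is a rational homogeneous variety. The questions of \cite{HL} have the following answers.

\begin{corollary}\label{c.main}
Let $G/H$ be of type $({\bf G})$ or $({\bf S})$, and assume that $X$ is not a projective space.
\begin{itemize}
\item[(i)] All members of $\sK_o$ are geodesics, and each component $Z$ of $\sC_o$ is a nonsingular $H^o$-orbit closure.
\item[(ii)] Either $Z$ is as in Theorem \ref{t.main2}, or $G/H$ is of Hermitian type and $Z=\BP\fm^{\pm}$. The latter case occurs for every Hermitian pair $(\fg,\fh)$.
\item[(iii)] If $G/H$ is a simple group with Lie algebra $\fs$, then $\sC_o\subset\BP\fs$ is the projectivized minimal nilpotent orbit, or $\BP^{a-1}\times\BP^{a-1}$ with $\fs\cong\fsl_a$, $a\geq3$, or $\Gr(2,a)$ with $\fs\cong\fso_a$, $a\geq5$. In particular, the 7-dimensional orbit closure in $\BP\fg_2$ does not occur.
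\end{itemize}
\end{corollary}

Thus the conclusions of \cite{HL} about geodesics and orbits hold in type ({\bf S}), while Gauss-nondegeneracy fails exactly when $Z=\BP\fm^\pm$ has positive dimension.

For an arbitrary symmetric space, we strengthen Theorem \ref{t.HL} (i) as follows. Let $\nabla$ be the canonical connection of $G/H$ and let $R^\nabla$ be its curvature.

\begin{theorem}\label{t.main3}
Let $G/H$ be any symmetric space and assume that the components of $\sC_o$ are nonlinear. The following are equivalent.
\begin{itemize}
\item[(a)] $\sC_o$ is Gauss-nondegenerate.
\item[(b)] All members of $\sK_o$ are geodesics.
\item[(c)] $\tau$ is an embedding.
\item[(d)] $R^\nabla(f',\nabla_{f'}f')f'=0$ along a general member $f$ of $\sK_o$.
\end{itemize}
\end{theorem}

We do not know whether these conditions always hold for non-reductive symmetric spaces other than group spaces. We also do not enumerate the linear VMRT outside types ({\bf G}) and ({\bf S}).

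Two ideas come from earlier work: the comparison of minimal rational curves with the canonical connection is from \cite{HL}, and the use of Borel-stable curves is from \cite{BF} and \cite{BKP}. Section \ref{s.review} collects background. In Section \ref{s.Jacobi} we derive a Riccati equation along minimal rational curves, and use it to prove Theorem \ref{t.main3} and the group case of Theorem \ref{t.main1}. The reductive case is proved in Section \ref{s.tangent}. In Section \ref{s.class} we deduce Theorem \ref{t.main2} and Corollary \ref{c.main} from Proposition \ref{p.key}, whose proof occupies Section \ref{s.key}.

\section{Review of results on rational curves and symmetric spaces}\label{s.review}

\subsection{The tangent map}
A point of $\sK_o$ is the class of a morphism $f:\BP^1\to X$ belonging to $\sK$ with $f(0)=o$, modulo ${\rm Aut}(\BP^1,0)$. Since $G\cdot o$ is open, results on general points of $X$ apply to $o$. We use the following ones.

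Every such $f$ is free. The space $\sK_o$ is nonsingular and projective of pure dimension $p=\deg f^*TX-2$, and
\[
T_{[f]}\sK_o=H^0(\BP^1,f^*TX(-1))/H^0(\BP^1,T\BP^1(-1)),
\]
where the twist refers to the point $0$ \cite[II.3]{Ko}. We have $f'(0)\neq0$, and $\tau([f])=[f'(0)]$ defines a finite morphism \cite[Theorems 3.3 and 3.4]{Ke}, which is birational onto $\sC_o$ \cite[Theorem 1]{HM}. A general $f$ is {\em standard} \cite[IV.2.9]{Ko}, meaning that
\[
f^*TX\cong\sO(2)\oplus\sO(1)^{p}\oplus\sO^{\dim X-p-1}.
\]
The kernel of ${\rm d}_{[f]}\tau$ is $H^0(f^*TX(-2))/H^0(T\BP^1(-2))$. Hence $\tau$ is unramified at $[f]$ if and only if $f$ is standard.

We fix a component $Y$ of $\sK_o$ and put $Z=\tau(Y)$. Both are $H^o$-stable. The next lemma is a variant of the finiteness of the Gauss map of a nonsingular variety.

\begin{lemma}\label{l.adjunction}
Let $\Gamma\subset Y$ be a complete curve along which $\tau$ is unramified. If the embedded tangent space of $\tau$ is constant along $\Gamma$, then $Z$ is linear. In particular, if $\tau$ is unramified and $Z$ is nonlinear, then $Z$ is Gauss-nondegenerate.
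\end{lemma}

\begin{proof}
The line bundle $L=\tau^*\sO(1)$ is ample. By assumption, $TY|_\Gamma$ is the pull-back of the tangent bundle of a linear subspace $\BP^p$. Thus $(K_Y+pL)\cdot\Gamma=-L\cdot\Gamma<0$. But $K_Y+pL$ is nef unless $(Y,L)\cong(\BP^p,\sO(1))$, by \cite[Theorem 11.2]{Fu}.
\end{proof}

\subsection{Symmetric spaces of reductive groups}\label{ss.reductive}
Let $G$ be reductive. We refer to \cite{KR} and \cite[Section 26]{Ti} for the following facts.

Up to an ideal contained in $\fh$, the algebra $\fg$ is the sum of a central ideal $\fz\subset\fm$ and of {\em factors} $\fg_i=\fh_i\oplus\fm_i$ of type ({\bf G}) or ({\bf S}). Either $\fh_i$ is semisimple and $\fm_i$ is irreducible, or the factor is of {\em Hermitian type}. In the latter case, $\fm_i=\fm_i^+\oplus\fm_i^-$ is a sum of two dual irreducible modules, on which the 1-dimensional center of $\fh_i$ acts by opposite nonzero characters. The nontrivial irreducible summands of $\fm$ are pairwise non-isomorphic.

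There are finitely many nilpotent $H^o$-orbits in $\fm$, and they are cones. A semisimple $H^o$-orbit in $\fm$ is closed. It meets a fixed Cartan subspace $\fa\subset\fm$ in one orbit of the Weyl group of the restricted root system $\Sigma\subset\fa^*$. The irreducible components of $\Sigma$ correspond to the factors $\fg_i$.

An $\fsl_2$-triple $(e,h,e^-)$ is {\em normal} if $e,e^-\in\fm$ and $h\in\fh$. We write $\kappa$ for the Killing form, and fix a maximal torus and a Borel subgroup $T_H\subset B\subset H^o$.

\begin{lemma}\label{l.highest}
Let $e\in\fm$ be a $B$-eigenvector of weight $\lambda\neq0$. There is a normal triple $(e,h,e^-)$ with $h\in{\rm Lie}(T_H)$ and $e^-$ of weight $-\lambda$, such that the eigenspaces of $\ad h$ satisfy
\[
\fm=\bigoplus_{j=-2}^2\fm(j),\qquad \fm(2)=\C e,\qquad \fm(-2)=\C e^-.
\]
\end{lemma}

\begin{proof}
The vector $e$ lies in some $\fm_i$. Choose $e^-\in\fm_i$ of weight $-\lambda$ with $\kappa(e,e^-)\neq0$. After scaling $e^-$, the element $h=[e,e^-]$ corresponds under $\kappa$ to $2\lambda/(\lambda,\lambda)$. Every weight $\mu$ of $\fm_i$ satisfies $|\mu|\leq|\lambda|$, and $\pm\lambda$ have multiplicity one. So $|\mu(h)|\leq2$, with equality only for $\mu=\pm\lambda$. On the other summands of $\fm$, the element $h$ acts trivially.
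\end{proof}

\section{Jacobi fields along minimal rational curves}\label{s.Jacobi}

In this section, $M=G/H$ is an arbitrary symmetric space. A curve germ $f$ with $f(0)=o$ has a unique lift $g(t)\in G$ such that
\[
g(0)=1,\qquad g(t)\cdot o=f(t),\qquad z(t):=g(t)^{-1}g'(t)\in\fm.
\]
The action of $g(t)$ is the $\nabla$-parallel transport along $f$ \cite[Chapters X and XI]{KN}. We use it to regard sections of $f^*TX$ as $\fm$-valued functions. The curve is a geodesic, up to parametrization, if and only if the line $\C z(t)$ is constant. This is a closed condition on $\sK_o$. Condition (d) of Theorem \ref{t.main3} reads $[[z,z'],z]=0$.

\begin{setup}\label{setup}
The morphism $M\to G$ given by $g\cdot o\mapsto g\sigma(g)^{-1}$ has finite fibers, so $M$ contains no complete curve. Thus a general member $f$ of $Y$ meets $D=X\setminus M$. By freeness, it does so transversally, at nonsingular points of the divisorial part of $D$. Choose the coordinate $t$ on $\BP^1$ so that $f(\infty)\in D$.

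Let $\sT\subset f^*TX$ be the sheaf of sections tangent to $D$ at $\infty$. It is an extension of the normal bundle of $f$ by $T\BP^1(-\infty)$, hence
\[
\sT\cong\sO(1)^{p+1}\oplus\sO^{\dim X-p-1}.
\]
The deformations of $f$ sending $\infty$ into $D$ form a manifold with tangent space $H^0(\sT)$. Those which also send $0$ to $o$ are parametrized by their velocity at $0$, which ranges over an open subset $O$ of the smooth locus of $\widehat Z$.

For small $t$, the map $g(t)^{-1}f(t+\cdot)$ is one of these deformations, and its velocity is $z(t)$. Therefore the functions $z(t)$ are the integral curves of a holomorphic vector field $s:O\to\fm$ on $O$. It is homogeneous of degree two and equivariant under $\fh$. For $z\in O$, put
\[
E_z=T_z\widehat Z,\qquad \Xi_z={\rm d}_zs:E_z\to\fm,\qquad R_z=(\ad z)^2|_\fm.
\]
Then $R_z\fm\subset[\fh,z]\subset E_z$, and equivariance says that
\begin{equation}\label{e.equiv}
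\Xi_z[k,z]=[k,s(z)]\qquad\text{for }k\in\fh.
\end{equation}
We write $\Xi$ and $R$ for these operators along $z(t)$.
\end{setup}

Part (i) of the next lemma is the characteristic property used in \cite{HM} and \cite{HL}. Part (iii) is akin to the vanishing of the cubic torsion in \cite{HN}.

\begin{lemma}\label{l.Jacobi}
In Set-up \ref{setup}, the following holds.
\begin{itemize}
\item[(i)] The subspace $E=E_{z(t)}$ is independent of $t$, and $\Xi E\subset E$.
\item[(ii)] Every $w\in H^0(\sT)$ satisfies $w'\in E$ and $w''=\Xi w'+Rw$.
\item[(iii)] $\Xi'=\frac12\Xi^2+2R$ on $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Realize $w$ by a deformation $f_\epsilon=g_\epsilon\cdot o$ with $f_\epsilon(\infty)\in D$, $g_0=g$ and $z_\epsilon=g_\epsilon^{-1}g_\epsilon'\in\fm$. Each $z_\epsilon$ is an integral curve of $s$. At $\epsilon=0$, put $\zeta=\partial_\epsilon z_\epsilon$ and write $g_\epsilon^{-1}\partial_\epsilon g_\epsilon=k+w$ with $k(t)\in\fh$. Then $\zeta\in E_{z(t)}$ and $\zeta'=\Xi\zeta$. The Maurer--Cartan equation $\zeta=(k+w)'+[z,k+w]$ gives
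\[
w'=\zeta+[k,z]\in E_{z(t)},\qquad k'=[w,z].
\]
By (\ref{e.equiv}), we obtain $w''=\Xi\zeta+[k,s]+[[w,z],z]=\Xi w'+Rw$.

The fiber at $t$ of the subbundle $\sO(1)^{p+1}\subset\sT$ consists of the derivatives $w'(t)$ of the sections vanishing at $t$. By dimension, it equals $E_{z(t)}$. Let $\Phi(t):\C^{p+1}\to E_{z(t)}$ be the frame given by a basis of the sections vanishing at $\infty$. The image of $\Phi'$ lies in the image of $\Phi$, so $E_{z(t)}$ is constant.

Both $\Phi$ and $t\Phi$ solve the equation in (ii), which gives $2\Phi'=\Xi\Phi$. Hence $\Xi E\subset E$ and
\[
(\tfrac12\Xi'+\tfrac14\Xi^2)\Phi=\Phi''=(\tfrac12\Xi^2+R)\Phi. \qedhere
\]
\end{proof}

\begin{proposition}\label{p.geodesic}
Assume that $p\geq1$ and that the members of $\sK_o$ are geodesics. Define a quadratic form on $\fm$ by
\[
c(v)=\frac1p\,{\rm tr}\big((\ad v)^2|_\fm\big).
\]
Then $\tau$ is an embedding, and the following holds for every $0\neq v\in\widehat\sC_o$.
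\begin{itemize}
\item[(i)] $(\ad v)^2$ acts on $T_v\widehat\sC_o/\C v$ as the scalar $c(v)$.
\item[(ii)] The member tangent to $v$ has a parametrization $f_v\in\Hom(\BP^1,X)$, depending holomorphically on $v$, with
\[
f_v(t)=\exp(u(t)v)\cdot o,\qquad u(t)=\int_0^t\frac{{\rm d}x}{1-c(v)x^2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $f$ be any member, with $v=f'(0)$, and write $f(t)=\exp(u(t)v)\cdot o$ near $0$. The group $\exp(\C v)$ preserves the curve and acts on its normalization. So $\partial_t/u'$ is a global vector field on $\BP^1$, say
\[
1/u'=1+\alpha t+\beta t^2.
\]
The numbers $\alpha,\beta$ depend holomorphically on $f$. The reparametrization $t\mapsto t/(1+at)$ replaces $\alpha$ by $\alpha+2a$ and preserves $\alpha^2/4-\beta$.

Suppose that $f$ is general and parametrized as in Set-up \ref{setup}. The vector field vanishes on $f^{-1}(D)$, so $\beta=0$ and $z(t)=v/(1+\alpha t)$. Regarding $\alpha$ as a function on $O$, we have $s(z)=-\alpha z$, and $\alpha'=-\alpha^2$ along the flow. Thus $\Xi$ acts on $E/\C v$ as $-\alpha$. By Lemma \ref{l.Jacobi} (iii), $R$ acts there as $\alpha^2/4$. Since $R\fm\subset E$ and $Rv=0$, taking the trace gives $\alpha^2/4=c(v)$.

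By continuity, $\alpha^2/4-\beta=c(v)$ for all $f$. The maps $f$ with $\alpha=0$ form a $\C^*$-bundle over $\sK_o$, and they are given by the formula in (ii). That formula expresses the germ of $f$ at $0$ as a holomorphic function of $v\in\fm$. Hence $f\mapsto f'(0)$ is injective on this bundle and has injective differential. So $\tau$ is an embedding and (ii) holds. We have seen (i) for general $v$, and it follows for all $v$ by continuity.
\end{proof}

\begin{proposition}\label{p.flat}
Assume that $[[z,s(z)],z]=0$ on $O$ and that a general member of $Y$ is not a geodesic. Then $Z$ is linear.
\end{proposition}

\begin{proof}
{\em Step 1: the flow of $s$ is rational.} Let $w\in E$. Equation (\ref{e.equiv}) with $k=[w,z]$ gives $\Xi Rw=[[w,z],s]$. Differentiating the hypothesis in the direction $w$ and using the Jacobi identity, we get
\[
R\,\Xi w=[[w,s],z]+[[z,s],w]=2[[w,s],z]-[[w,z],s].
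\]
Since $R'w=[[w,s],z]+[[w,z],s]$, it follows that $3\Xi R+R\,\Xi=2R'$ on $E$.

Let $\Psi(t)\in{\rm GL}(E)$ be the derivative of $z(t)$ with respect to its initial value $z$, and put $\Pi=\Psi^{-1}$. From $\Psi'=\Xi\Psi$ and Lemma \ref{l.Jacobi} (iii),
\[
\Pi'=-\Pi\,\Xi,\qquad \Pi''=\Pi(\tfrac12\Xi^2-2R),\qquad \Pi'''=\Pi(3\Xi R+R\,\Xi-2R')=0.
\]
Thus $\Pi(t)=1+t\Pi_1+t^2\Pi_2$. We have $\Psi(t)s(z)=z'(t)$, and the homogeneity of $s$ gives $\Psi(t)z=z(t)+tz'(t)$. Therefore
\[
z(t)=\Pi(t)^{-1}\big(z-t\,s(z)\big)
\]
is rational in $t$, with coefficients holomorphic in $z\in O$.

{\em Step 2: an estimate at infinity.} Let $d$ be the integer such that $t^{-d}z(t)$ has a finite nonzero limit at $\infty$. Then $d\geq-1$. Otherwise $z(t)\,{\rm d}t$, and with it $g(t)$, would be holomorphic at $\infty$, contrary to $f(\infty)\in D$.

As $z$ is general, the degrees of the numerator and denominator of $z(t)$ are locally constant in $z$. So $t^{-d}z(t)$ is holomorphic in $(z,1/t)$ near $1/t=0$, and $\Psi(t)=O(|t|^d)$. Consequently,
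\begin{equation}\label{e.estimate}
\Xi(t)=-\Psi\Pi'=-\frac2t+\Psi(t)\Big(\Pi_1+\frac2t\Big)=O(|t|^d)\qquad\text{as }t\to\infty.
\end{equation}

{\em Step 3: a complete curve of standard members.} The nonconstant morphism $t\mapsto[z(t)]\in Z$ lifts to $\gamma:\BP^1\to Y$, which does not depend on the choice of the coordinate $t$. The lift $g(t)$ continues analytically along every path in $f^{-1}(M)$. For $t\in f^{-1}(M)$, the point $\gamma(t)$ is the class of $g(t)^{-1}f(t+\cdot)$, so it is standard. We claim that $\gamma(t)$ is also standard for $t\in f^{-1}(D)$. Any of these finitely many points can be taken as $\infty$, so it suffices to treat $\gamma(\infty)$.

Take $t_j\to\infty$, and representatives $f_j$ of $\gamma(t_j)$ converging to a representative $f_\infty$ of $\gamma(\infty)$. Write $f_j=g(t_j)^{-1}f\circ\varphi_j$ with $\varphi_j\in{\rm Aut}(\BP^1)$. The points $\varphi_j^{-1}(\infty)$ are sent into $D$ by $f_j$, so they stay away from $0$. After reparametrizing and passing to a subsequence, we may assume that $\varphi_j(x)=t_j+\lambda_jx$. Since $f_j'(0)=\lambda_jz(t_j)$ is bounded, $\lambda_j=O(|t_j|^{-d})$. In particular, $\lambda_j=O(|t_j|)$.

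Let $V_j\subset H^0(f_j^*TX(-1))$ be the hyperplane of sections tangent to $D$ at $\infty$. By Lemma \ref{l.Jacobi} (ii) and analytic continuation, its elements satisfy
\[
w''(x)=\lambda_j\Xi(t_j+\lambda_jx)\,w'(x)+\lambda_j^2R(t_j+\lambda_jx)\,w(x).
\]
By (\ref{e.estimate}) and $R(t)=O(|t|^{2d})$, the coefficients are bounded on a fixed disc around $x=0$, uniformly in $j$. By freeness, a subsequence of $V_j$ converges to a hyperplane $V\subset H^0(f_\infty^*TX(-1))$. The uniform bound implies that an element of $V$ vanishing to order two at $0$ is zero. Hence $h^0(f_\infty^*TX(-2))=1$, which proves the claim.

So $\tau$ is unramified along $\gamma(\BP^1)$. Its embedded tangent space there is constantly $\BP E$, by Lemma \ref{l.Jacobi} (i). Lemma \ref{l.adjunction} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main3}]
By Lemma \ref{l.Jacobi} (i), the curve $[z(t)]$ lies in a fiber of the Gauss map. So (a) implies (b), as in Theorem \ref{t.HL} (i). Proposition \ref{p.geodesic} shows that (b) implies (c), and Lemma \ref{l.adjunction} shows that (c) implies (a). Clearly (b) implies (d), and the converse is Proposition \ref{p.flat}.
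\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main1} for group spaces]
Here $H$ is connected, so $\sK_o=Y$. If $Z$ is linear, the finite birational morphism $\tau:Y\to Z$ is an isomorphism. Otherwise, write $z=(x,-x)$ and $s(z)=(y,-y)$. Equation (\ref{e.equiv}) with $k=(x,x)$ gives $[x,y]=0$. Hence $[z,s(z)]=0$, and Theorem \ref{t.main3} applies.
\end{proof}

\section{The tangent map for symmetric spaces of reductive groups}\label{s.tangent}

In the rest of the paper, $G$ is reductive.

\begin{proposition}\label{p.unramified}
The tangent map $\tau$ is unramified.
\end{proposition}

\begin{proof}
The ramification locus is projective and $B$-stable. By the Borel fixed point theorem, it suffices to show that $\tau$ is unramified at each $B$-fixed point $y=[f]\in Y$. The vector $e=f'(0)$ is a $B$-eigenvector, say of weight $\lambda$.

{\em Case 1: $\lambda\neq0$.} Let $\C^*$ act through the cocharacter $h$ of Lemma \ref{l.highest}. Its weights on $T_{[e]}\BP\fm$ lie in $\{-1,-2,-3,-4\}$. It acts on the source of $f$, with weight $2$ on $T_0\BP^1$. Consider a weight vector in $H^0(f^*TX)$ vanishing to order exactly $k$ at $0$, with leading coefficient in $\fm(j)$. Its weight is $j-2k$. For $k\geq2$ this is at most $-3$, unless $j=k=2$. As $\fm(2)=\C e$, the exception is accounted for by $H^0(T\BP^1(-2))$. So all weights on ${\rm Ker}({\rm d}_y\tau)$ are at most $-3$.

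Suppose that this kernel contains a nonzero vector of weight $-m$. Linearize the action near $y$, and restrict $\tau$ to the corresponding coordinate axis, with coordinate $x$. In the affine chart at $[e]$, each component of the restriction is a monomial $ax^k$ with $1\leq km\leq4$, or zero. Since $m\geq3$, we have $k=1$. But the derivative at $0$ vanishes, so $a=0$. Thus $\tau$ contracts the axis, contradicting its finiteness.

{\em Case 2: $\lambda=0$.} Then $e\in\fz$, and $H^o$ fixes $y$ because $\tau$ is finite. The reductive group $H^o$ acts on $\BP^1$ fixing $0$ and $T_0\BP^1$, so it acts trivially. Hence $f$ maps into the component $X_0$ through $o$ of the fixed locus of $H^o$. This is a nonsingular projective variety with $T_oX_0=\fz$, and it is toric under the connected center of $G$. The isotypic decomposition of $f^*TX$ is
\[
f^*TX=f^*TX_0\oplus\bigoplus_V V\otimes\sO(a_V),\qquad a_V\geq0,
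\]
where $V$ runs over the nontrivial irreducible summands of $\fm$.

The members of $Y$ contained in $X_0$ form a closed subset, so $f$ is a minimal rational curve on $X_0$. Its VMRT in $X_0$ is linear by \cite[Corollary 2.5]{CFH}. So the tangent map for $X_0$ is an isomorphism, and $f$ is standard in $X_0$.

It remains to show that $a_V\leq1$. Choose a cocharacter of $H^o$ whose positive weight space in $\fm$ is a nonzero subspace $V_+\subset V$. For $V=\fm_i$, any nontrivial cocharacter of the $i$-th factor will do; for $V=\fm_i^\pm$, take a central one. Since $T_yY$ contains $V^{\oplus a_V}$, the attracting manifold of $y$ has dimension at least $a_V\dim V_+$. The finite map $\tau$ sends it into the attracting manifold of $[e]$, which has dimension $\dim V_+$. Hence $a_V\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main1} for reductive groups]
If the components of $\sC_o$ are nonlinear, they are Gauss-nondegenerate by Proposition \ref{p.unramified} and Lemma \ref{l.adjunction}, and Theorem \ref{t.main3} applies.

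If they are linear, $\tau$ embeds each component of $\sK_o$, and we must show that the images are disjoint. Otherwise, there are $B$-fixed points $y_1,y_2$ in distinct components with the same image $[e]$. In Case 1 above, use the $H$-equivariant chart $v\mapsto\exp(v)\cdot o$ and a coordinate $t$ linearizing the $\C^*$-action. Each of the two curves has an expansion $\sum_{k\geq1}t^kv_k$ with $v_k\in\fm(2k)$. So both have the germ $\C e$, and $y_1=y_2$. In Case 2, the group $H$ acts trivially on $X_0$, because it fixes $o$ and commutes with the center of $G$. Thus $H$ fixes $y_1$, and $\sK_o$ is irreducible. Both conclusions contradict the choice of $y_1,y_2$.
\end{proof}

\section{Classification of the varieties of minimal rational tangents}\label{s.class}

Suppose that $Z$ is nonlinear. By Theorem \ref{t.main1}, it is nonsingular and Proposition \ref{p.geodesic} applies. The classification rests on the following result. We use the conventions $D_2=A_1\times A_1$ and $D_3=A_3$. In types $B_r$ and $D_r$, the first fundamental coweight is $\varepsilon_1$ in the usual coordinates.

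\begin{proposition}\label{p.key}
Assume that $Z$ is nonlinear.
\begin{itemize}
\item[(i)] If $c\not\equiv0$ on $\widehat Z$, then $Z=\overline{H^o\cdot[v]}$ for some $v\in\fa$ such that $\exp(2\pi\sqrt{-1}\,v)=1$ and $\ad v$ has eigenvalues $0,\pm1$. For a suitable numbering of simple roots, either $v$ is congruent modulo $\fz$ to the first fundamental coweight of a component $A_r$ of $\Sigma$, or $v$ is the first fundamental coweight of a direct summand $B_r$ or $D_r$ of $\Sigma$, $r\geq2$.
\item[(ii)] If $c\equiv0$ on $\widehat Z$, then $Z$ is a closed $H^o$-orbit.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.main2}]
Proposition \ref{p.key} (ii) gives (A).

Consider the first alternative of Proposition \ref{p.key} (i). The factors with restricted root system $A_r$ are $\fg_i={\rm Der}(J)\oplus J_0$, where $J_0$ is the traceless part of a simple Jordan algebra $J$ of rank $r+1$. Up to a scalar, the first fundamental coweight is the traceless part of a primitive idempotent. The primitive idempotents form one $H^o$-orbit, which is dense in the variety of rank one elements in $\BP J$. This gives (B). When $v$ has no central component, nonlinearity forces $r\geq2$. The projection from the unit is then an embedding, since the unit has rank at least three.

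In the second alternative, the table lists all pairs with restricted root system $B_r$ or $D_r$, by the classification of symmetric pairs \cite[Section 26]{Ti}. In its first three rows, $v$ is respectively a pair of non-isotropic vectors of equal length, a tensor product of two non-isotropic vectors, and the bivector of a nondegenerate plane. This identifies $Z$ in these rows.

For each row, a compact symmetric space with the given complexified Lie algebras is a real form of the model in the last column \cite{Ta}. So the complexified group has an open orbit in the model, which is therefore an equivariant compactification. In the last two rows, the VMRT of the model is ${\mathbb S}_5$, of dimension $10$, respectively $E_6/P_1$, of dimension $16$. The varieties of types (A) and (B) have dimension $6$ for $\fsp_8$, and $11$ or $12$ for $\fsl_8$. So these two VMRT are of type (C). This identifies $Z$ in the last two rows, and shows that all varieties in (C) occur.

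It remains to realize (A) and (B). By taking products, we may ignore the factors not involved. The first variety in (B) is the VMRT of the Hermitian symmetric space of tube type that compactifies $J$. The second is the VMRT of the blow-up of $\BP J$ along the rank one locus, and also of the wonderful compactification \cite{BKP}.

For (A) in Hermitian type, let $P^\pm$ be the parabolic subgroups with Lie algebras $\fh\oplus\fm^\pm$. Take $X=G/P^+\times G/P^-$ and the lines in either factor. For (A) in non-Hermitian type, take $G$ simply connected and any nonsingular $X$. A nonzero coweight on which all roots take the values $0,\pm1$ is not in the coroot lattice, so Proposition \ref{p.key} (i) cannot occur. If $Z$ were linear, then $Z=\BP\fm$ and $X$ would be a projective space \cite{CMS}. As $M$ is affine and simply connected, $D$ would be a hyperplane. Then $G$ would have a fixed point in $M$, which is absurd. Hence $Z$ is the closed orbit.
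\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
For nonlinear $Z$, we apply Theorems \ref{t.main1} and \ref{t.main2}. By \cite{CMS}, $Z\neq\BP\fm$. So a linear $Z$ is $\BP\fm^\pm$ in Hermitian type, and it has finitely many $H^o$-orbits \cite{RRS}. The central torus of $H^o$ acts trivially on $Y\cong Z$, so it preserves each member of $Y$. Its weights on $\fm$ are a pair of opposite integers. As at the end of Section \ref{s.tangent}, each member is then a line in the exponential chart, hence a geodesic.

To realize $\BP\fm^+$, let $H$ be connected. The action of $P^+$ on $P^+/H\cong\fm^+$ is by affine transformations, so it extends to $\BP(\C\oplus\fm^+)$. Then
\[
X=G\times_{P^+}\BP(\C\oplus\fm^+)
\]
is a nonsingular equivariant compactification of $G/H$. The lines in the fibers over $G/P^+$ have VMRT $\BP\fm^+$. This proves (i) and (ii).

In type ({\bf G}), the group $H$ is connected, $\fm\cong\fs$ is irreducible, and $\Sigma$ is the root system of $\fs$. This gives (iii).
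\end{proof}

\section{Tangent spaces of the VMRT at nilpotent elements}\label{s.key}

We now prove Proposition \ref{p.key}. Throughout, $Z$ is nonlinear, and $\widehat Z\setminus\{0\}$ is nonsingular. Note that $c(v)=\kappa(v,v)/2p$.

\begin{lemma}\label{l.cubic}
Every $v\in\widehat Z$ satisfies $(\ad v)^3=c(v)\ad v$ on $\fg$.
\end{lemma}

\begin{proof}
Let $v\neq0$ and $A=(\ad v)^3-c(v)\ad v$. Since $[v,\fh]\subset T_v\widehat Z$, Proposition \ref{p.geodesic} (i) gives $A\fh\subset\C v$. Suppose that $v\in A\fh$. Then $v\in[v,\fg]$, so $v$ is nilpotent, $c(v)=0$ and $v\in(\ad v)^3\fg$. This is impossible, because an $\fsl_2$-subalgebra containing $v$ is a direct summand of $\fg$, as a module over itself, on which $(\ad v)^3=0$. So $A\fh=0$. The operator $A$ exchanges $\fh$ and $\fm$, and it is skew for a nondegenerate invariant form with $\fh\perp\fm$. Hence $A\fm=0$ as well.
\end{proof}

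\begin{lemma}\label{l.slice}
Let $(e,h,e^-)$ be a normal triple with $e\in\widehat Z$, and let $\fl\subset\fg$ be its centralizer. Let $z(\epsilon)=e+\epsilon u+\epsilon^2z_2+\cdots$ be an arc in $\widehat Z$ with $u\in\fl$. Then $c(z(\epsilon))=q\epsilon^2+O(\epsilon^3)$ for some $q\in\C$, and $(\ad u)^3=q\ad u$ on $\fl$.
\end{lemma}

\begin{proof}
The first assertion follows from $\kappa(e,e)=\kappa(e,u)=0$. Let $\pi:\fg\to\fl$ be the $\fsl_2$-equivariant projection. Then $\pi\circ\ad e=0$ and $\ad e|_\fl=0$, and $\ad e$ commutes with $\ad u$. Consider the coefficient of $\epsilon^3$ in $\pi\circ(\ad z(\epsilon))^3|_\fl$. In every term other than $(\ad u)^3$, a factor $\ad e$ can be moved to one end, so the term vanishes. The coefficient of $\epsilon^3$ in $c(z(\epsilon))\,\pi\circ\ad z(\epsilon)|_\fl$ is $q\ad u$. Now apply Lemma \ref{l.cubic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key} (i)]
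Let $v\in\widehat Z$ with $c(v)=1$. By Lemma \ref{l.cubic}, $\ad v$ is semisimple with eigenvalues $0,\pm1$. In Proposition \ref{p.geodesic} (ii), we have $u(t)=\frac12\log\frac{1+t}{1-t}$. As $f_v$ is single-valued, $\exp(\pi\sqrt{-1}\,v)\in H$. Applying $\sigma$ gives $\exp(2\pi\sqrt{-1}\,v)=1$.

Only countably many elements of $\fa$ satisfy this equation. So $\widehat Z\cap\{c=1\}$ is a countable union of closed $H^o$-orbits. Since $\widehat Z$ is irreducible, there is $v\in\fa$ with $c(v)=1$ and
\begin{equation}\label{e.orbit}
\widehat Z\cap\{c\neq0\}=\C^*\cdot H^o\cdot v.
\end{equation}

The component of $v$ in each factor $\fg_i$ is zero or a minuscule coweight of the corresponding component of $\Sigma$, which must then be reduced. Harish-Chandra's construction gives strongly orthogonal roots $\gamma_1,\dots,\gamma_k\in\Sigma$ with $\gamma_a(v)=1$. Here $k\geq1$ is the sum, over the nonzero components of $v$, of the ranks of the associated Hermitian symmetric spaces:
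\[
\begin{array}{c|c|c|c|c|c}
A_r,\ \omega_j & B_r\text{ or }D_r,\ \omega_1 & C_r,\ \omega_r & D_r,\ \omega_{r-1}\text{ or }\omega_r & E_6 & E_7\\ \hline
\min(j,r+1-j) & 2 & r & \lfloor r/2\rfloor & 2 & 3
\end{array}
\]

For each $a$, choose a vector $x_a$ in the root space of $\gamma_a$ with $\kappa(x_a,\sigma x_a)\neq0$. Then $x_a$ and $\sigma x_a$ generate a subalgebra $\fs_a\cong\fsl_2$, which has a normal triple $(e_a,h_a,e_a^-)$ with $e_a+e_a^-=\gamma_a^\vee$. The $\fs_a$ commute with each other and with $v'=2v-\sum_a\gamma_a^\vee$. Acting on $2v$ by the tori $\exp(\C h_a)\subset H^o$ and rescaling, we obtain
\[
e_1+\epsilon\Big(v'+\sum_{a\geq2}(t_ae_a+t_a^{-1}e_a^-)\Big)+\epsilon^2e_1^-\in\widehat Z
\]
for all $\epsilon,t_a\in\C^*$. Thus $e_1\in\widehat Z$, and $T_{e_1}\widehat Z$ contains $e_a$ and $e_a^-$ for $a\geq2$. Because $\widehat Z$ is nonsingular at $e_1$, every linear combination $u$ of these vectors is tangent to an arc in $\widehat Z$. So Lemma \ref{l.slice} applies to $u$, with $\fl\supset\fs_2+\dots+\fs_k$.

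If $k\geq3$, take $u=\gamma_2^\vee+2\gamma_3^\vee$. Then $\ad u$ has the eigenvalues $2$ and $4$ on $\fl$, contradicting Lemma \ref{l.slice}. If $k=1$, the table gives the first alternative.

Let $k=2$. We claim that $-v\in H^o\cdot v$. Otherwise, by (\ref{e.orbit}), the formula $\ell(\lambda b\cdot v)=\lambda$, for $\lambda\in\C^*$ and $b\in H^o$, defines a holomorphic square root of $c$ on $\widehat Z\cap\{c\neq0\}$. It extends to the manifold $\widehat Z\setminus\{0\}$ by the Riemann extension theorem. For $u=xe_2+ye_2^-$, the number $q$ of Lemma \ref{l.slice} then equals $({\rm d}_{e_1}\ell(u))^2$. On the other hand, $(\ad u)^3=4xy\ad u$ on $\fs_2$, so $q=4xy$. This is not the square of a linear form, and the claim follows.

Hence $v$ has no component in $\fz$, and it is conjugate to $-v$ under the Weyl group. With $k=2$, the table leaves $(A_1\times A_1,\omega_1+\omega_1')$, $(A_3,\omega_2)$, $(C_2,\omega_2)$, the half-spin coweights of $D_4$, and $\omega_1$ in $B_r$ or $D_r$. All of these are isomorphic to $(B_r,\omega_1)$ or $(D_r,\omega_1)$.
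\end{proof}

For the rest of the section, assume that $c\equiv0$ on $\widehat Z$. Then $f_v(t)=\exp(tv)\cdot o$ for all $0\neq v\in\widehat Z$. Composing with $g\cdot o\mapsto g\sigma(g)^{-1}$ shows that $t\mapsto\exp(2tv)$ is algebraic, so $v$ is nilpotent.

Hence $\widehat Z$ is the closure of one nilpotent orbit, and it is a product of cones $\widehat Z_i\subset\fm_i$. If two of these were nonzero, the smoothness of $\widehat Z\setminus\{0\}$ would force every $\widehat Z_i$ to be smooth at $0$, and $Z$ would be linear. So $\widehat Z\subset\fm_i$ for a single $i$.

Let $e\in\widehat Z$ be a $B$-eigenvector. Let $(e,h,e^-)$ be the triple of Lemma \ref{l.highest}, let $\fl$ be its centralizer, and put $W_e=T_e\widehat Z\cap\fl$.

\begin{lemma}\label{l.W}
We have $T_e\widehat Z=[\fh,e]\oplus W_e$, and $W_e$ consists of nilpotent elements.
\end{lemma}

\begin{proof}
We have $\fm=[\fh,e]\oplus(\fm\cap{\rm Ker}\ad e^-)$. The space $T_e\widehat Z$ is $h$-stable and contains $[\fh,e]$. Let $u\in T_e\widehat Z\cap{\rm Ker}\ad e^-$ have weight $-j\leq0$. Differentiate $(\ad z)^3e^-=0$ at $z=e$ in the direction $u$. This gives
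\[
0=[e,[u,h]]+[u,-2e]=(j+2)[e,u].
\]
So $u\in\fl$, which proves the first assertion.

For $u\in W_e$, take an arc $z(\epsilon)=e+\epsilon u+\cdots$ in $\widehat Z$. By Lemma \ref{l.highest}, as $\epsilon\to0$, the vectors $\epsilon^{-2}{\rm Ad}(\epsilon^h)z(\epsilon^2)\in\widehat Z$ converge to $e+ae^-+u$ for some $a\in\C$. This element is nilpotent. Its summands $e+ae^-$ and $u$ lie in two commuting algebraic subalgebras with zero intersection. So both are nilpotent.
\end{proof}

The next step uses the projectivity of $X$. Choose an equivariant embedding $X\subset\BP V$, where $V$ is a $G$-module, and a vector $x\in V$ representing $o$. The algebra $\fh$ acts on $x$ by a character $\chi$. Write $\chi|_{\fh_i}=\kappa(\eta,\cdot)$ with $\eta$ in the center of $\fh_i$. The element $\eta$ does not depend on $e$.

\begin{lemma}\label{l.positive}
The space $W_e$ is stable under $\ad\eta$, and all eigenvalues of $\ad\eta$ on $W_e$ are positive real numbers.
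\end{lemma}

\begin{proof}
Put $y=f_e(\infty)$, and write $u_X$ for the vector field on $X$ induced by $u\in\fg$. We claim that for $u\in\fl\cap\fm$,
\begin{equation}\label{e.fix}
u_X(y)=0\quad\Longleftrightarrow\quad u\in W_e.
\end{equation}
If $u\in W_e$, differentiating the family $f_v$ at $v=e$ in the direction $u$ gives a global section of $f_e^*TX$. Since $[e,u]=0$, this section is $t\cdot u_X(f_e(t))$, so $u_X(y)=0$. Conversely, if $u_X(y)=0$, then $t\cdot u_X(f_e(t))$ is a global section which vanishes at $0$ with derivative $u$. Hence $u\in T_e\widehat Z$.

The algebra $\fl$ is reductive and $\sigma$-stable, and $W_e$ is an $(\fl\cap\fh)$-submodule of $\fl\cap\fm$ consisting of nilpotent elements. Apply Section \ref{ss.reductive} to $\fl$. It shows that $W_e$ is a sum of irreducible modules $\fn_j^+$, where $\fl_j=(\fl_j\cap\fh)\oplus\fn_j^+\oplus\fn_j^-$ are distinct factors of $\fl$ of Hermitian type, and $\fn_j^-\cap W_e=0$. These factors lie in $\fg_i$.

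The difference of $\eta$ and a suitable multiple of $h$ is a central element of $\fl\cap\fh$. Since $h$ commutes with $\fl$, the operator $\ad\eta$ acts on $\fn_j^+$ by a scalar $b_j$.

The point $y$ is represented by the last nonzero vector $x_\infty$ in the sequence $x,\ e\cdot x,\ e^2\cdot x,\dots$. So $\fl\cap\fh$ acts on $x_\infty$ by $\chi$. Take a normal triple $(u,h_u,u^-)$ with $u\in\fn_j^+$ and $u^-\in\fn_j^-$. By (\ref{e.fix}), $u\cdot x_\infty=0$ and $u^-\cdot x_\infty\neq0$. Thus $x_\infty$ is a highest weight vector of a nontrivial $\fsl_2$-module, and
\[
0<\chi(h_u)=\kappa([\eta,u],u^-)=b_j\,\kappa(u,u^-)=\tfrac12b_j\,\kappa(h_u,h_u).
\]
Hence $b_j>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key} (ii)]
Suppose that $Z$ is not a closed orbit. By Lemma \ref{l.W}, $W_e\neq0$ for every $B$-eigenvector $e\in\widehat Z$. By Lemma \ref{l.positive}, $\eta\neq0$, so $\fg_i$ is of Hermitian type. We can label $\fm_i^\pm$ so that $W_e\subset\fm_i^+$ for all such $e$.

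In particular, $Z\not\subset\BP\fm_i^-$. Taking a limit under the torus $\exp(\C\eta)$, we see that $Z$ meets $\BP\fm_i^+$. So we may choose $e\in\fm_i^+$. Then $T_e\widehat Z=[\fh,e]\oplus W_e\subset\fm_i^+$. The torus therefore acts trivially on $T_{[e]}Z$, hence on $Z$, and $Z\subset\BP\fm_i^+$.

The $H^o$-orbit closures in $\BP\fm_i^+$ are the closed orbit and its successive secant varieties (see \cite{RRS} and \cite[Section 6]{HK}). So $Z$ contains all lines joining $[e]$ to points of the closed orbit. These lines span $\BP\fm_i^+$, so $T_e\widehat Z=\fm_i^+$. Since $Z$ is nonsingular, $Z=\BP\fm_i^+$, contrary to its nonlinearity.
\end{proof}

\begin{thebibliography}{CMS}
\bibitem[BF]{BF} M. Brion and B. Fu, Minimal rational curves on wonderful group compactifications. J. \'Ec. polytech. Math. 2 (2015), 153--170.
\bibitem[BKP]{BKP} M. Brion, S. Kim and N. Perrin, Minimal rational curves on complete symmetric varieties. arXiv:2303.03013.
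\bibitem[CFH]{CFH} Y. Chen, B. Fu and J.-M. Hwang, Minimal rational curves on complete toric manifolds and applications. Proc. Edinb. Math. Soc. 57 (2014), 111--123.
\bibitem[CMS]{CMS} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, Characterizations of projective space and applications to complex symplectic manifolds. Adv. Stud. Pure Math. 35 (2002), 1--88.
\bibitem[Fu]{Fu} T. Fujita, {\em Classification theories of polarized varieties}. Cambridge Univ. Press, 1990.
\bibitem[HK]{HK} J.-M. Hwang and S. Kebekus, Geometry of chains of minimal rational curves. J. Reine Angew. Math. 584 (2005), 173--194.
\bibitem[HL]{HL} J.-M. Hwang and Q. Li, Minimal rational curves on equivariant compactifications of symmetric spaces. arXiv preprint, December 2025.
\bibitem[HM]{HM} J.-M. Hwang and N. Mok, Birationality of the tangent map for minimal rational curves. Asian J. Math. 8 (2004), 51--63.
\bibitem[HN]{HN} J.-M. Hwang and K. Neusser, Cone structures and parabolic geometries. arXiv:2010.14958.
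\bibitem[Ke]{Ke} S. Kebekus, Families of singular rational curves. J. Algebraic Geom. 11 (2002), 245--256.
\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, {\em Foundations of differential geometry}, Vol. II. Interscience, 1969.
\bibitem[Ko]{Ko} J. Koll\'ar, {\em Rational curves on algebraic varieties}. Springer, 1996.
\bibitem[KR]{KR} B. Kostant and S. Rallis, Orbits and representations associated with symmetric spaces. Amer. J. Math. 93 (1971), 753--809.
\bibitem[Liu]{Liu} Y. Liu, On isotrivial cone structures of highest weight type. arXiv:2607.29140.
\bibitem[RRS]{RRS} R. Richardson, G. R\"ohrle and R. Steinberg, Parabolic subgroups with abelian unipotent radical. Invent. Math. 110 (1992), 649--671.
\bibitem[Ta]{Ta} M. Takeuchi, Stability of certain minimal submanifolds of compact Hermitian symmetric spaces. T\^ohoku Math. J. 36 (1984), 293--314.
\bibitem[Ti]{Ti} D. A. Timashev, {\em Homogeneous spaces and equivariant embeddings}. Springer, 2011.
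\end{thebibliography}

\end{document}
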